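\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\mP}{\mathbb P}
\newcommand{\mC}{\mathbb C}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mE}{\mathbb E}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\fpr}{fpr}

\begin{document}
\title{Sharp degree bounds for specializations of symmetric Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(t,x)$ have Galois group $A_n$ or $S_n$ over $k(t)$, where $k$ is a number field. Monderer and Neftin determined the groups attained by infinitely many specializations $f(t_0,x)$, provided $n$ exceeds an unspecified constant. How large must $n$ be? We show that their list of groups holds for all $n\ge16$, that their list of exceptional ramification types holds for all $n\ge29$, and that both bounds are optimal. The main tool is a formula for the genus of the action on $2$-sets in terms of Young diagrams attached to the branch cycles.
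\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a finitely generated field of characteristic $0$, and let $f(t,x)\in k(t)[x]$ have Galois group $A_n$ or $S_n$. By Hilbert's irreducibility theorem, infinitely many specializations $t\mapsto t_0\in k$ preserve this group. Which smaller groups can also be attained infinitely often?

Monderer and Neftin \cite[Theorems 1.1 and 6.1]{MN} answered this question for $n>N_1$. The constant $N_1$ is inherited from the asymptotic genus estimates of Neftin--Zieve \cite{NZ} and is not made explicit. The explicit results known to us restrict the covering defined by $f$. Guralnick--Shareshian \cite{GS} treat coverings with at least five branch points, polynomial coverings of degree $n>20$ are treated in \cite{GS} and \cite[Theorem 1.3]{MN}, and Kadets--Neftin \cite[Theorem 1.3]{KN} allow algebraic $t_0$ of small degree when there are at least $26$ branch points. We find the optimal constant, with no such restriction.

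\begin{thm}\label{thm:spec}
Let $f\in k(t)[x]$ have Galois group $A_n$ or $S_n$, where $n\ge16$. If $H\le S_n$ is the Galois group of $f(t_0,x)$ for infinitely many $t_0\in k$, then up to conjugacy
\begin{enumerate}
\item $H=A_n$ or $S_n$; or
\item $H=A_{n-1}$ or $S_{n-1}$; or
\item $A_{n-2}\lneq H\le S_{n-2}\times S_2$.
\end{enumerate}
If $n\ge29$ and \textup{(3)} occurs, then the degree $n$ covering of the $t$-line defined by a point stabilizer has one of the ramification types in Table \ref{tab}.

Over suitable number fields, the first assertion fails for $n=15$ and the second fails for $n=28$.
\end{thm}

Thus the least admissible value of $N_1$ is $28$. Optimality here refers to the statement for all $k$; we do not decide whether smaller bounds suffice for $k=\mQ$.

\begin{table}[ht]
\caption{The $34$ families of \cite[Table 4.1]{NZ}. Here $\gcd(a,n)=1$, and a star marks an entry repeated as often as needed.}\label{tab}
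\begin{tabular}{|l|p{0.8\textwidth}|}
\hline
I1 & $[n],[a,n-a],[2,1^*]$\\ \hline
I2, F1 & Take one of the six lists
\[
\begin{array}{ll}
{[n],[1^3,2^*],[1,2^*];} & {[n],[1^2,2^*],[1^2,2^*];}\\
{[a,n-a],[1,2^*],[1,2^*];} & {[a,n-a],[1^2,2^*],[2^*];}\\
{[1^3,2^*]\text{ and three copies of }[1,2^*];} & {[2^*]\text{ and three copies of }[1^2,2^*].}
\end{array}
\]
Then either append $[2,1^*]$, or, in one partition $[1^i,2^*]$ with $i\ge0$, merge two entries $2,2$ into a $4$ or two entries $1,2$ into a $3$.\\ \hline
F3 & $[1^2,2^*],[1,3,4^*],[4^*]$; \quad $[1,2^*],[1,4^*],[2,3,4^*]$; \quad $[1,2^*],[1,2,4^*],[3,4^*]$\\ \hline
F4 & $[1^2,2^*],[1,2,3^*],[6^*]$; \quad $[1^2,2^*],[2,3^*],[2,6^*]$; \quad $[1^2,2^*],[1,3^*],[4,6^*]$;\\
 & $[1,2^*],[1,2,3^*],[3,6^*]$; \ $[1,2^*],[2,3^*],[2,3,6^*]$; \ $[1,2^*],[1,3^*],[3,4,6^*]$\\ \hline
\end{tabular}
\end{table}

\subsubsection*{Subcovers of genus at most one}
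As in \cite{MN}, Faltings' theorem reduces the problem to a geometric one.

\begin{thm}\label{thm:geom}
Let $\pi:X\to\mP^1_\mC$ be a covering of degree $n\ge16$ with Galois closure $\tilde X$ and monodromy group $G=A_n$ or $S_n$. If $H\le G$ and $\tilde X/H$ has genus at most $1$, then $H$ is as in \textup{(1)--(3)} above. If \textup{(3)} holds and $n\ge29$, then the ramification type of $\pi$ is in Table \ref{tab}.
\end{thm}

We follow \cite{GS,NZ,MN} in reducing to the genera $g_j$ of the quotients of $\tilde X$ by stabilizers of $j$-sets. The main new ingredient is Lemma \ref{lem:identity}, which writes $g_2$ or $g_2-g_1$ as a sum of about $n/2$ integers, read off from the eigenvalue multiplicities of the branch cycles. Outside one configuration these integers are nonnegative. If $g_2\le1$, all but one of them must then vanish, and the first thirteen already determine the form of the ramification. The formula is suggested by the description of the parabolic Hitchin base by Young diagrams \cite{BK,SWW}, and the nonnegativity is akin to the ``OK condition'' studied in \cite{LL}. Our proofs use none of that theory, and no computer calculation. The classification of finite simple groups enters only through the list of $3$-homogeneous groups.

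\subsubsection*{Reducible specializations}
For $\deg_x f=n$, Theorem \ref{thm:spec} has the following immediate consequence.

\begin{cor}
Let $f\in k(t)[x]$ have degree $n\ge16$ and Galois group $A_n$ or $S_n$. For all but finitely many $t_0\in k$, the polynomial $f(t_0,x)$ has an irreducible factor of degree at least $n-2$. If $n\ge29$ and the ramification is not in Table \ref{tab}, then $n-2$ may be replaced by $n-1$.
\end{cor}

\section{Notation and preliminaries}

Until Section \ref{sec:hilbert}, and in the appendix, $\pi$ is as in Theorem \ref{thm:geom}; in particular $n\ge16$. Its branch cycles $x_1,\dots,x_r\ne1$ generate $G$ and have product $1$. Write $g(H)$ for the genus of $\tilde X/H$.

\subsection{Genera and orbits}
For a signature $b=(b_1,\dots,b_r)$ put $\mu(b)=r-2-\sum1/b_i$. Entries equal to $1$ are usually omitted. Let $o_i$ be the order of $x_i$, and $\mu_0=\mu(o_1,\dots,o_r)$. Since $G$ is neither solvable nor $A_5$, we have $\mu_0>0$. Hence $\mu_0\ge1/24$, unless the orders are $(2,3,7)$ and $\mu_0=1/42$. If $\fpr(y)$ is the proportion of $G/H$ fixed by $y$, the Riemann--Hurwitz formula reads
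\begin{equation}\label{eq:RH}
\frac{2g(H)-2}{[G:H]}=\mu_0-\sum_i\frac1{o_i}\sum_{1\ne y\in\langle x_i\rangle}\fpr(y).
\end{equation}
Let $O_j(H)$ be the number of orbits of $H$ on $j$-sets. By \cite[Lemmas 2.0.12 and 2.0.13]{GS} and \cite{LW}, both $g_j$ and $O_j(H)$ are nondecreasing for $0\le j\le n/2$, and
\begin{equation}\label{eq:GS}
g(H)\ge\sum_{1\le j\le n/2}\bigl(O_j(H)-O_{j-1}(H)\bigr)(g_j-g_{j-1}).
\end{equation}

\subsection{Cycle statistics}
Fixed points count as cycles. For $x\in S_n$, let $c=c(x)$ be the number of cycles, $I(x)=n-c$ the index, and $D(x)$ the greatest common divisor of the cycle lengths. Let $m_d$ be the number of cycles of length divisible by $d$, and $s_d=c-m_d$. Then $I=\sum_{d\ge2}\varphi(d)m_d$. Put
\[
A(x)=\sum_{d\ge2}\varphi(d)m_ds_d=\sum_{a,a'}\bigl(a-\gcd(a,a')\bigr),\qquad E(x)=A(x)-m_2,
\]
where $a,a'$ run over the cycle lengths, with multiplicity. On $2$-sets, $x$ has $\sum_d\varphi(d)\binom{m_d}2+(n-s_2)/2=((n-1)c-E)/2$ orbits. Riemann--Hurwitz therefore gives
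\begin{equation}\label{eq:E}
\sum_iI(x_i)=2n-2+2g_1,\qquad \sum_iE(x_i)=4(g_2-1)+2(n-1)(1-g_1).
\end{equation}
Write $I=m_2+2j$, so that $n=2m_2+2j+s_2$ and $m_d\le j$ for all $d\ge3$. Then
\begin{equation}\label{eq:j}
E\ge m_2(s_2-1)+2j(c-j)=\tfrac12(n-s_2)(s_2-1)+j(n+1-4j),
\end{equation}
with equality if $j\le1$. Call $x$ \emph{regular} if its cycles have equal length. We have
\begin{equation}\label{eq:A}
A\ge n-Dc,\qquad\text{and}\qquad A\ge D(c-1)\ \text{ if $x$ is not regular}.
\end{equation}
Indeed, dividing all lengths by $D$ reduces this to $D=1$, where $s_d\ge1$ for all $d\ge2$.

\subsection{Pulling back Galois coverings}
The next lemma is a form of the standard translation method; cf.~\cite[Lemma 9.1]{NZ}. Put
\[
\mu'(b)=-2+\sum_i\ \sum_{a\text{ a cycle length of }x_i}\Bigl(1-\frac{\gcd(a,b_i)}{b_i}\Bigr).
\]

\begin{lem}\label{lem:pull}
Suppose $g_1=0$. Then $\mu'(b)\ge n\mu(b)$ for every $b$. If $b$ is the signature of a nontrivial finite group $\Gamma\le \mathrm{PGL}_2(\mC)$, then $\mu'(b)\ge\mu(b)$, and $\Gamma$ is generated by elements with product $1$ and orders $b_i/\gcd(a,b_i)$, one for each cycle of each $x_i$ whose length $a$ is not divisible by $b_i$. In particular there are at least two such cycles, and at least three if $\Gamma$ is not cyclic.
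\end{lem}
\begin{proof}
The first claim follows from $\gcd(a,b_i)\le a$ and \eqref{eq:E}. Since $\pi$ is indecomposable and $G$ is not a quotient of $\Gamma$, the pullback to $X\cong\mP^1$ of the $\Gamma$-covering with signature $b$ is irreducible. Abhyankar's lemma gives the orders of its branch cycles, and Riemann--Hurwitz gives $|\Gamma|\mu'(b)\ge-2=|\Gamma|\mu(b)$.
\end{proof}

\begin{cor}\label{cor:gcd}
Suppose $g_1=0$. Then the numbers $D(x_i)$ are pairwise coprime. If two of them are $D'>D>1$, then every other branch cycle has $s_d\ge s$ for all $d\ge2$, where $s=3$ if $(D,D')=(2,3)$, $s=4$ if $D=2$ and $D'\ge5$, and $s=5$ if $D\ge3$.
\end{cor}
\begin{proof}
Cyclic groups $\Gamma$ give the first claim. For the second, assume $d$ is prime and take $b=(d,D,D')$. If $\mu(b)>0$, the claim follows from $(1-1/d)s_d\ge2+16\mu(b)$. Otherwise $b$ is the signature of a noncyclic $\Gamma$. It remains to note that a dihedral group of twice odd order is not generated by three involutions with product $1$, and that three elements of order $3$, or at most four involutions, with product $1$ generate a metabelian group, hence not $S_4$ or $A_5$.
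\end{proof}

\section{The condition $g_2\le1$}

This section is devoted to the following result.

\begin{prop}\label{prop:two}
Suppose $g_2\le1$. Then some branch cycle is an involution. If $n\ge29$, then the ramification type of $\pi$ is in Table \ref{tab}.
\end{prop}

\subsection{Diagrams}
A primitive $d$-th root of unity is an eigenvalue of multiplicity $m_d$ of the permutation matrix of $x$. For $1\le l\le c$, the $l$-th \emph{row} of $x$ is the set $Z_l$ of eigenvalues of multiplicity at least $l$, and its \emph{length} is $\lambda_l=|Z_l|$. Thus $\lambda_1\ge\dots\ge\lambda_c$ is a partition of $n$. We call its partial sums $\lambda_1+\dots+\lambda_l$ the \emph{ends} of $x$, and write $e_x(J)$ for the number of ends in $[1,J]$. For example, $[2^t,1^*]$ has ends $2,4,\dots,2t,2t+1,\dots,n$.

We use the following facts without comment. Any $J$ consecutive integers in $[1,n]$ include at least $e_x(J)$ ends. The first $m_2$ rows have even length and the others have odd length. The last row has length $D(x)$. Finally, the rows are nested, and each is a union of groups $C_d$ of $d$-th roots of unity. Hence a row of length $\lambda\le7$ is $C_\lambda$ or one of
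\[
C_2\cup C_3\ (\lambda=4),\qquad C_3\cup C_4,\ C_2\cup C_5\ (\lambda=6),\qquad C_3\cup C_5\ (\lambda=7).
\]
Define
\[
p(J)=(r-2)J-\sum_ie_{x_i}(J).
\]

\begin{lem}\label{lem:identity}
Let $L=\lfloor n/2\rfloor-1$. Then $\sum_{m=1}^L(p(2m)-1)$ equals $g_2$ if $n$ is even, and $g_2-g_1$ if $n$ is odd.
\end{lem}
\begin{proof}
Let $x$ have ends $\epsilon_1,\dots,\epsilon_c$, and $c_2$ orbits on $2$-sets. Then
\[
\sum_l(n-\epsilon_l)=\sum_l(l-1)\lambda_l=\sum_d\varphi(d)\binom{m_d}2=c_2-\frac{n-s_2}2.
\]
Exactly $\lceil s_2/2\rceil$ ends are odd. Hence
\[
2\sum_{m=1}^Le_x(2m)=2\sum_l\max\bigl(0,L+1-\lceil\epsilon_l/2\rceil\bigr)=
\begin{cases}c_2-n/2,&n\text{ even},\\ c_2-c-(n-3)/2,&n\text{ odd}.\end{cases}
\]
Sum over the $x_i$, using $\sum c_2(x_i)=(r-2)\binom n2+2-2g_2$ and $\sum c(x_i)=(r-2)n+2-2g_1$.
\end{proof}

If $N_i$ is the number of ends of $x_i$ greater than $J$, the last identity also gives
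\begin{equation}\label{eq:tail}
p(J)=2g_1-2-(r-2)(n-J)+\sum_iN_i.
\end{equation}

\begin{lem}\label{lem:pos}
Suppose $g_1\le1$, and let $J$ be even with $2\le J\le n-2$. Then $p(J)\ge1$, unless $g_1=0$ and two branch cycles have $D(x_i)\ge n-J$.
\end{lem}
\begin{proof}
Let $\tilde e_x$ be the function which agrees with $e_x$ at $0$ and at the ends, and is linear in between. Then $\delta(u)=(r-2)u-\sum\tilde e_{x_i}(u)$ is concave, $\delta(0)=0$, $\delta(n)=2g_1-2$, and $p(J)\ge\delta(J)$. Let $R_i$ be the row of $x_i$ ending at its first end greater than $J$, and let $b_i=|R_i|$. The slope of $\delta$ on $[J,J+1]$ is $\mu(b)$.

Suppose $\mu(b)\ge0$. Then $\delta(J)>0$ unless the first row lengths form a signature with $\mu=0$. As $G$ is not solvable, that signature would be $(2,4,4)$ or $(2,3,6)$. By \eqref{eq:E} the involution would have at least $n/2-2\ge6$ two-cycles, so $\sum m_2(x_i)\ge7$. But Cauchy--Schwarz gives $A=nc-\sum\varphi(d)m_d^2\le nc-n^2/\lambda_1$. Hence $\sum A(x_i)\le n(2-2g_1)$, and \eqref{eq:E} gives $\sum m_2(x_i)\le6$, a contradiction.

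Suppose $\mu(b)<0$. If $g_1=1$ then $\delta(J)>\delta(n)=0$, so let $g_1=0$. Note that $N_i=n-J$ when $b_i=1$. Up to reordering there are three cases.

If $b_i=1$ for $i>2$, then $p(J)=N_1+N_2-2$. This is positive unless $R_1,R_2$ are last rows, which is the excluded case.

If $b=(2,2,d)$ with $d\ge2$, then $N_i=(n-J+s_2(x_i))/2$ for $i=1,2$, so $p(J)=N_3-2+(s_2(x_1)+s_2(x_2))/2$. Lemma \ref{lem:pull} shows that $s_2(x_1)+s_2(x_2)$ is at least $2$, and at least $3$ if $D(x_3)>1$. Since $N_3=1$ forces $D(x_3)=d$, we get $p(J)>0$.

Let $b=(2,3,d)$ with $3\le d\le5$. Let $\omega_i$ be the average over $R_i$ of $c(x_i)$ minus the eigenvalue multiplicity. Then $\tilde e_{x_i}(J)=c(x_i)-\omega_i-(n-J)/b_i$, so
\[
\delta(J)=-2+\textstyle\sum_i\omega_i-(n-J)\mu(b).
\]
If $R_3=C_d$, then $-2+\sum\omega_i=\mu'(b)\ge\mu(b)$, and $\delta(J)>0$. Otherwise $R_3=C_2\cup C_3$, so $x_3$ has an odd cycle and
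\[
-2+\textstyle\sum_i\omega_i=\tfrac14\mu'(2,3,2)+\tfrac34\mu'(2,3,3)+\tfrac18s_2(x_3)\ge-\tfrac1{12}=\mu(b).
\]
Again $\delta(J)>0$.
\end{proof}

Most of the excluded case is covered by the next lemma, whose proof is in the appendix.

\begin{lem}\label{lem:gcd}
Suppose $g_1=0$, $g_2\le1$, and two of the $D(x_i)$ are $D'>D>1$ with $(D,D')\ne(2,3)$. Then $n\le28$ and some branch cycle is an involution.
\end{lem}

In proving Proposition \ref{prop:two} we may therefore assume that Lemma \ref{lem:gcd} does not apply. Then, for even $J\ge2$,
\begin{equation}\label{eq:W}
\begin{gathered}
p(J)\ge1\text{ for }J\le n-3,\\
p(J)=1\text{ for }J\le n-5,\text{ with at most one exception, where }p(J)=2.
\end{gathered}
\end{equation}
This follows from Lemmas \ref{lem:identity} and \ref{lem:pos}. In the case $g_1=0$, $(D,D')=(2,3)$, note that Corollary \ref{cor:gcd} and \eqref{eq:tail} give $p(n-2)=0$ and $p(n-4)=2$, so the last two terms in Lemma \ref{lem:identity} cancel.

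\subsection{Euclidean shapes}
Let $b$ be one of $(\infty,\infty)$, $(2,2,\infty)$, $(2,2,2,2)$, $(2,4,4)$, $(2,3,6)$, padded with $1$'s. Say that $\pi$ has \emph{shape} $b$ if, after reordering, every cycle of every $x_i$ has length dividing $b_i$, with exactly one exception, and the exceptional length $a$ satisfies $a/b_i\in\{2,3/2\}$ for the first three signatures, $a/b_i=3/4$ for the fourth, and $a/b_i=2/3$ for the fifth. Every integer divides $\infty$.

\begin{lem}\label{lem:shape}
If $\pi$ has one of these shapes, its ramification type is in Table \ref{tab}.
\end{lem}
\begin{proof}
By \eqref{eq:E}, the sum of $1-a/b_i$ over all cycles of all $x_i$ is $2-2g_1$. For $(\infty,\infty)$, this and Corollary \ref{cor:gcd} give I1.

For $(2,2,\infty)$ and $(2,2,2,2)$ it gives $\sum_{b_i=2}s_2(x_i)+2\sum_{b_i=\infty}c(x_i)=6-4g_1$. If $g_1=1$, then $n$ is even and \eqref{eq:j} gives $\sum E(x_i)=-4$, whence $g_2=0<g_1$, which is absurd. So $g_1=0$. Each $s_2(x_i)$ has the parity of $n$, and at most one is $0$. If the branch cycle with $b_i=\infty$ is $[a,n-a]$, then $\gcd(a,n)=1$ by Lemma \ref{lem:pull} for a dihedral group. This leaves I2 and F1.

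For $(2,4,4)$, let $\alpha,\beta$ count the cycles with $a/b_i=\frac12,\frac14$. Then $2\alpha+3\beta=7-8g_1$, so $g_1=0$ and $(\alpha,\beta)=(2,1)$. The same two conditions on the $s_2(x_i)$ leave F3.

For $(2,3,6)$, let $\alpha,\beta,\gamma$ count the cycles with $a/b_i=\frac12,\frac13,\frac16$. Then $3\alpha+4\beta+5\gamma=10-12g_1$, so $g_1=0$ and $(\alpha,\beta,\gamma)=(2,1,0)$ or $(0,0,2)$. Lemma \ref{lem:pull} for $(2,3,2)$ shows that $x_2\ne[3^*]$. For the first triple, the lemma for $(2,3,3)$ shows that $x_1\ne[2^*]$, leaving F4. The second triple leaves $[2^*],[2,3^*],[1^2,6^*]$. Place these branch points at $t=1,0,\infty$. Choose a coordinate $u$ on $X$ with the double zero of $\pi$ at $0$ and the simple poles at $\pm1$. Comparing divisors,
\[
\pi^*\frac{dt^6}{t^4(t-1)^3}=\text{const}\cdot\frac{du^6}{u^2(u^2-1)^5}.
\]
Hence the local coordinate $\bigl(\int_0^tt^{-2/3}(t-1)^{-1/2}dt\bigr)^3$ at $t=0$ pulls back to an even function of $u$. So $\pi$ is even, contradicting its indecomposability.
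\end{proof}

\subsection{Proof of Proposition \ref{prop:two}}
Let $h$ be the number of branch cycles which are not involutions, and let $e(J)$ be the total number of their ends in $[1,J]$.

Suppose there is no involution. Then $p(2)=2(r-2)$, so \eqref{eq:W} gives $r=3$, $e(4)=3$, $e(6)=5$, $e(8)=7$ and $e(12)\le11$. No branch cycle has a row of length $1$ ending in $[1,8]$: otherwise it has four ends in $[9,12]$, the other two have none there and hence none in $[1,4]$, and $e(4)\le2$. So each has exactly one end in $[1,4]$. One has three ends in $[1,8]$, and so begins with rows of lengths $4,2,2$. Another has two ends in $[1,6]$. Thus $e(12)\ge5+4+3$, a contradiction. This proves the first assertion.

Now let $n\ge29$. By Lemma \ref{lem:shape} it suffices to find a shape. Let $a(m)$ count the involutions among the $x_i$ with at least $m$ two-cycles. Put $P(m)=p(2m)$ and $N(m)=e(2m)-e(2m-2)$. Then $P(0)=0=N(1)$ and
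\[
P(m)-P(m-1)=a(m)+2h-4-N(m).
\]
By \eqref{eq:W}, $P\ge1$ on $[1,13]$, and $P=1$ on $[1,12]$ except for at most one value $2$. In particular $P$ cannot fall by $2$ within $[1,13]$. Since $a(1)\ge1$, we have $h\le2$.

\step{Case 1: $h\le1$ and $e(6)=0$.}
If $P(m)=2$ for some $m\le2$, then $P$ falls at $m+1$ and again at $m+2$. So $P(1)=P(2)=1$, that is, $a(1)=5-2h$ and $a(2)=4-2h$. The shape is $(2,2,2,2)$ or $(2,2,\infty)$.

\step{Case 2: $h=1$ and $e(6)>0$.}
The noninvolution has two ends in $[15,26]$, so $a(8)\ge3$. If $a(2)\ge4$ then $P(2)\ge P(1)\ge2$. Hence $a(m)=3$ for $2\le m\le8$. No row of length $1$ of the noninvolution ends in $[1,24]$, since otherwise $N(12)=N(13)=2$ and $P$ falls by $2$. So $P$ is nondecreasing on $[1,8]$, and equals $1$ on $[1,7]$. Thus $a(1)=3$ and $N(2)=N(3)=N(4)=1$. The rows begin with lengths $4,2,2$, and the shape is $(2,2,2,2)$.

\step{Case 3: $h=2$ and $a(1)=2$.}
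Here $P(1)=2$, so $e(4)=a(2)+1$ and $N(m)=a(m)$ for $3\le m\le6$. Hence $3a(2)+3\le e(12)\le5a(2)+1$, and $a(2)\in\{1,2\}$. If $a(2)=2$, one noninvolution is a $3$-cycle and the other has an end in $[1,4]$, so $e(12)\ge10+3$, which is too large. If $a(2)=1$, then $e(12)=6$ and $e(6)=3$. So neither is a $3$-cycle, each has an end in $[1,4]$, and one has two ends in $[1,6]$. This gives $e(12)\ge4+3$, again too large.

\step{Case 4: $h=2$ and $a(1)=1$.}
The branch cycles are $x=[2^t,1^*]$, $y$ and $z$, and $P(m)=\min(m,t)-e(2m)$. If $t=1$ the shape is $(\infty,\infty)$, so let $t\ge2$. Write $y_l,z_l$ for the $l$-th ends of $y,z$, with $y_1\le z_1$. The symbols $Z_l,\lambda_l$ will refer to $z$.

As $P(2)$ and $P(3)$ are not both at least $2$, we have $y_1\le6$. Since $y$ has at most one end in $(2t,26]$, we get $t\ge8$; moreover $t\ge10$ if $y_1=4$, and $t\ge11$ if $y_1=3$. Call $2m$ \emph{full} if $e(2m)=m-1$. We have:
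\begin{enumerate}
\item[(a)] $e(2m)\le m-1$ for $1\le m\le13$, and at most one even number in $[2,\min(2t,24)]$ is not full.
\item[(b)] No row of $y$ or $z$ of length $1$ ends in $[1,24]$, as in Case 2.
\item[(c)] If one of $y,z$ has a row of length $2$ ending at $2m\le24$, the other has no end in $(2m,26]$. Indeed, $P$ is then nonincreasing from $m-1$ on, so $P(m)=1$, and such an end would lower $P$.
\end{enumerate}
If $y_1\ge5$, then $4$ is not full, so $6$ and $8$ are. Both first rows then have length $5$ or $6$, and a second row ends in $\{7,8\}$. By (b) it has length $2$, contradicting (c). Hence $y_1\in\{3,4\}$. By \eqref{eq:E},
\begin{equation}\label{eq:curv}
\sum_{a\text{ in }y\text{ and }z}(4-a)\le8,\qquad\text{and}\qquad\sum_{a\text{ in }z}(6-a)\le12\ \text{ if }c(y)\ge n/3,
\end{equation}
where the sums run over cycle lengths.

\smallskip\noindent\emph{Case 4.1: $y_1=3$.}
Then $y$ has order $3$ and ends $3,6,\dots,24$. By (a), $z_l>6l$ for $l\le4$. Also $z_l\le6l+2$ for $l\le3$, with at most one exception, for which $z_l\le6l+4$.

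If $\lambda_3\le5$, these conditions force row lengths $8,7,5,5$. Then $Z_1=C_2\cup C_3\cup C_5$ and $z$ contains the cycles $[5^4,3^2,2]$, contradicting \eqref{eq:curv}.

If $\lambda_3=6$, then $\lambda_1,\lambda_2$ are even, and the lengths are $8,6,6$. If $Z_2\ne C_6$, then $z$ contains $[6,4^3,3^2]$, $[5^3,4,2^2]$ or $[5^3,3,2^3]$, and has further cycles, all shorter than $6$. This contradicts \eqref{eq:curv}. So $Z_2=C_6$ and $Z_1=C_6\cup C_4$, and the shape is $(2,3,6)$.

If $\lambda_3\ge7$, the lengths are $7,7,7$. As $n>24$, \eqref{eq:curv} excludes $Z_1=C_3\cup C_5$, so $z$ has order $7$. Let $x,y,z$ have $\alpha,\beta,\gamma$ fixed points. Applying \eqref{eq:RH} to points and to $2$-sets gives $21\alpha+28\beta+36\gamma\le n+84$ and
\[
n(n-22)\le21\alpha(\alpha-2)+28\beta(\beta-1)+36\gamma(\gamma-1)\le(n+84)M,
\]
where $M=\max(\alpha-2,\beta-1,\gamma-1,0)\le\lfloor n/21\rfloor+2$. This fails for $n\ge33$. For $29\le n\le32$, the congruence $\gamma\equiv n\pmod7$ forces $\gamma=n-28\le3$, $\alpha\le3$ and $\beta\le2$, and it fails again.

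\smallskip\noindent\emph{Case 4.2: $y_1=4$ and $y_2\le7$.}
By (b), $y_2\ge6$. If $y_2=6$ the shape is $(2,2,\infty)$. If $y_2=7$, then $y=[2,3^*,1^*]$ has ends $4,7,\dots,22$, so $z_4\ge23$ by (a). Since $6$ or $12$ is full, $z_2\le12$. Hence $\lambda_1=\lambda_2=\lambda_3=6$. By \eqref{eq:curv}, $Z_1=C_6$, and the shape is $(2,3,6)$.

\smallskip\noindent\emph{Case 4.3: $y_1=4$ and $y_2=8$.}
By (a), $5\le z_1\le8$. By (b) and (c), every row of $y$ ending in $[1,18]$ has length at least $3$.

If $y_3=11$, then $e_y(26)=8$, so $z_5>26$. But $10$ or $16$ is full, so $z_2\le10$ or $z_3\le16$, and either gives $z_5\le26$.

Hence $y_3=12$. Then $e_y(24)\ge6$, so $z_6\ge25$. Since $10$ or $14$ is full, $z_2\le10$ or $z_3\le14$. In either case $z_6\ge25$ forces $\lambda_3\ge4$ and $z_2\le10$. So $z$ begins with row lengths $5,5,5$ or $6,4,4$.

In the first case $z=[5^*,1^*]$ and $14$ is not full. So $18$ is full, $y$ begins with lengths $4,4,4,3,3$, and $y=[2^3,3^*,1^*]$. Now $c(x)+c(y)+c(z)\le n+2$ forces $g_1=0$, $n=30$ and the type $[2^{15}],[2^3,3^8],[5^6]$. Lemma \ref{lem:pull} would then generate $A_5$ by three elements of order $3$ with product $1$, which is impossible.

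In the second case $\lambda_5=4$. If $Z_2=C_2\cup C_3$, then $z$ contains $[6,3^4,2^4]$ or $[4,3^5,2^4]$, and all other cycles of $y,z$ have length at most $4$, contradicting \eqref{eq:curv}. So $Z_2=C_4$ and $Z_1=C_4\cup C_3$. Likewise $y$ cannot contain $[3^3,2^3]$, so its first row is $C_4$. The shape is $(2,4,4)$. \qed

\section{The genus of the action on $3$-sets}

\begin{prop}\label{prop:three}
We have $g_3-g_2\ge2$.
\end{prop}

Let $\Phi(x)=2(n-2)c_2-6c_3$, where $c_j$ is the number of orbits of $x$ on $j$-sets. By Riemann--Hurwitz,
\begin{equation}\label{eq:g3}
12(g_3-g_2)=\Sigma+4(n-5)(g_2-1),\qquad\text{where }\Sigma=\sum_i\Phi(x_i).
\end{equation}
Call $x\ne1$ \emph{flat} if it has type $[m^l]$ or $[m^l,1]$ with $m$ odd, and \emph{cubic} if moreover $m=3$.

\begin{lem}\label{lem:Phi}
Let $1\ne x\in S_n$.
\begin{enumerate}
\item If $x$ is flat then $\Phi(x)=-4m_3$. If $x=[3^*,1^2]$ then $\Phi(x)=0$. Otherwise $\Phi(x)>8$.
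\item If $x=[2^t,1^f]$ then $\Phi(x)=t(n-6+(f-2)^2)\ge(n-2)(n-6)/2$.
\item If $I(x)\le4$ then $\Phi(x)\ge(n-4)^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F,T,U$ be the numbers of cycles of lengths $1,2,3$ of a uniformly random element of $\langle x\rangle$. Then $c_2=\mE[\binom F2+T]$, $c_3=\mE[\binom F3+FT+U]$, $\mE[2T]=m_2$ and $\mE[3U]=2m_3$. Hence
\[
\Phi=(n-6)m_2-4m_3+\Psi,\qquad\Psi=\mE\bigl[F(F-1)(n-F-2T)+2T(F-2)^2\bigr].
\]
If $x$ has $f\ge2$ fixed points, then $\mE[n-F-2T]=I-m_2\ge2m_3$ gives $\Phi\ge(f-2)^2I$. As $f\ge n-2I$, this proves (3).

For $x=[m^l,1^f]$, the value of $\Phi+4m_3$ is $lf(f-1)(m-1)$ if $m$ is odd, and $l(n-6+(f-2)^2+f(f-1)(m-2))$ if $m$ is even. This gives (2), and (1) for such $x$.

Now suppose $x$ has two distinct cycle lengths greater than $1$. Let $F_a$ be the number of fixed points of $x^a$. A given $a$-cycle is fixed pointwise with probability $1/a$. Conditionally on this event $F\ge F_a$, and each of the other $n-F_a$ points moves with probability at least $1/2$, or at least $2/3$ if $x$ has odd order. Write one factor $F$ as the sum of the lengths of the cycles fixed pointwise. Since $(F-2)^2/F$ increases for $F\ge2$, we get $\Psi\ge\sum\psi_a$, summed over the cycles of length $a>1$, where
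\[
\psi_a=\frac{(F_a-2)^2(n-F_a)}{2F_a}\ \text{ (even order)},\qquad \psi_a=\tfrac23(F_a-1)(n-F_a)\ \text{ (odd order)}.
\]

For odd order, some cycle of length $a>1$ has $F_a<n$, and each such cycle has $\psi_a\ge4(n-3)/3$. Cycles with $F_a=n$ and $3\mid a$ have $a\ge9$. So $\Phi\ge4(n-3)/3-4-4\lfloor(n-3)/9\rfloor>8$.

For even order, assign to each cycle its share of $(n-6)m_2-4m_3+\sum\psi_a$. Note that $\psi_a>9$ for $5\le F_a\le n-2$. An even cycle gets at least $10$, unless $6\mid a$ and $F_a=n$, when it gets $n-10$. An odd cycle of length $a>1$ gets more than $5$, except that a single $3$-cycle may have $F_3=3$ and get more than $-2$, or have $F_3=4$ and get at least $2$. Hence $\Phi>8$ unless $n\le19$ and $x=[a,3]$ or $[a,3,1]$ with $6\mid a$. This leaves $[12,3,1]$, for which $\Phi=30$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
We must show that the right side of \eqref{eq:g3} exceeds $12$. Since $\Phi\ge-2I$, we have $\Sigma\ge-4(n-1+g_2)$. This suffices if $g_2\ge3$, so let $g_2\le2$. Then $\sum I(x_i)\le2n+2$. If some index is at most $4$, then $\Sigma\ge(n-4)^2-4(n+1)>4(n-2)$, which also suffices. So assume all indices are at least $5$.

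Not all branch cycles are flat. For $g_2\le1$ this follows from Proposition \ref{prop:two}. For $g_2=2$ it follows from \eqref{eq:E}, as a flat element has $E=0$ or $E=I\ge10$. Since flat elements have index at least $2(n-1)/3$, there are at most two of them. So the negative terms of $\Sigma$ total at least $-8\lfloor n/3\rfloor$. There are none if $n\equiv2\pmod3$.

If $g_2=2$ we need $\Sigma>32-4n$. This is clear for $n\equiv2\pmod3$, and otherwise $\Sigma>8-8\lfloor n/3\rfloor\ge32-4n$. If $g_2\le1$, there is an involution $x$, with $\Phi(x)\ge5(n-2)$. For $g_2=1$ this gives $\Sigma>12$, as required.

Let $g_2=0$; we need $\Sigma>4(n-2)$. Suppose two branch cycles are cubic. By Corollary \ref{cor:gcd} both are $[3^*,1]$. The others have total index less than $n$, so at most one has $D>1$. Lemmas \ref{lem:identity} and \ref{lem:pos} then give $p(2)=1$, which forces the orders $(2,3,3)$, a contradiction. So at most one is cubic, and
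\[
\Sigma\ge(n-2)(n-6)/2-4\lfloor n/3\rfloor-4\lfloor n/9\rfloor.
\]
This exceeds $4(n-2)$ for $n\ge19$. For $n=18$ it equals $4(n-2)$, but equality requires both $[3^6]$ and $[9^2]$, contrary to Corollary \ref{cor:gcd}. For $n=17$ there are no negative terms. For $n=16$ we are done unless $\Phi(x)\le80$, that is, $x=[2^7,1^2]$ and $\Phi(x)=70$. Then another branch cycle is an odd permutation, and has $\Phi>8$. The types $[3^5,1]$ and $[15,1]$ cannot both occur, by \eqref{eq:E}. So $\Sigma>70+8-20>56$.
\end{proof}

\section{Proof of Theorem \ref{thm:geom}}

Three kinds of subgroups escape Proposition \ref{prop:three}. We treat them first.

\begin{lem}\label{lem:bis}
If $n$ is even, then $\sum(g_j-g_{j-1})\ge2$, the sum being over even $j$ with $2\le j\le n/2$.
\end{lem}
\begin{proof}
The permutation character of $S_n$ on partitions into two halves is the sum of the irreducible characters $\chi^{(n-j,j)}$ with $j$ even. Hence the sum in question is the genus $g$ of this action. Let $\phi$ be its fixed point ratio, and $\phi_2$ the ratio on $2$-sets. For a transposition, $\phi=(n-2)/(2n-2)\le\frac58\phi_2$. We claim that every other $y\ne1$ satisfies
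\begin{equation}\label{eq:bis}
\phi(y)\le\tfrac12\phi_2(y)+\tfrac1{585}.
\end{equation}
Put $\beta(c)=\binom c{\lfloor c/2\rfloor}$. By Sperner's theorem, $y$ preserves at most $\beta(c(y))$ sets of size $n/2$. It sends $2^{c(y)}$ such sets to their complements if all its cycles are even, and none otherwise.

Suppose $2\le I=I(y)<n/2$. Then $\phi(y)\le\beta(n-I)/\beta(n)$. If $y$ has $n-2I+u$ fixed points, it has at least $I-2u$ two-cycles, so it fixes at least $B(I)=\binom{n-2I}2+I$ two-sets. When $I$ increases by $1$ in this range, $B(I)$ is divided by at most $5/3$, and $\beta(n-I)$ by at least $9/5$. So it suffices to check $I=2$, where $\beta(n-2)/\beta(n)\le4/15$ and $B(2)/\binom n2\ge17/30$.

Suppose $c(y)\le n/2$ and $y$ has an odd cycle. If $n\ge20$ or $c(y)\le6$, then $\beta(c(y))/\beta(n)<1/585$. Otherwise $n\in\{16,18\}$ and $y$ fixes a $2$-set, and $\beta(n/2)/\beta(n)\le\frac1{n(n-1)}+\frac1{585}$.

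Suppose all cycles are even, and $t$ have length $2$. Then $\phi_2(y)=t/\binom n2$ and $\phi(y)\le\frac{11}8\,2^{n/4+t/2}/\beta(n)$. This bound is convex in $t$. It is at most $1/585$ at $t=0$, and at most $1/(2n-2)$ at $t=n/2$. This proves \eqref{eq:bis}.

If $\phi\le\theta\phi_2+1/585$ on $G\setminus\{1\}$, then \eqref{eq:RH} for the two actions, with $(2g_2-2)/\binom n2\ge-1/60$, gives
\[
\frac{2g-2}{\beta(n)/2}\ge(1-\theta)\mu_0-\frac\theta{60}-\frac{\mu_0+2}{585}.
\]
If $\mu_0\ge1/24$, take $\theta=5/8$. If $\mu_0=1/42$, then $G$ is perfect and has no transpositions, so take $\theta=1/2$. In both cases the right side is positive.
\end{proof}

\begin{lem}\label{lem:hom}
Suppose $H\le G$ induces, on an orbit of size $N\ge n-2$, a $3$-homogeneous group $K$ not containing $A_N$. Then $g(H)\ge2$.
\end{lem}
\begin{proof}
Since $\mu_0>(\mu_0+2)/120$, by \eqref{eq:RH} it suffices to show that $\fpr(y)\le1/120$ for $y\in H$ of prime order. The normalizer of $\langle y\rangle$ in $S_n$ contains an odd permutation, so $\fpr(y)=|y^{S_n}\cap H|/|y^{S_n}|$.

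As $N\ge14$, the group $K$ lies in $\mathrm{P\Gamma L}_2(N-1)$, $\mathrm{AGL}_d(2)$, $\mathrm{Aut}(M_{22})$, $M_{23}$ or $M_{24}$, in its natural action \cite{Kan}, \cite[\S\S7.3--7.4]{Cam}. In particular $H$ has at most one transposition, and its ratio is $1/\binom n2\le1/120$. Let $y$ be any other element of prime order.

Unless $K\le\mathrm{AGL}_4(2)$, each nontrivial element of $K$ moves at least $12$ points. Choose a $5$-set $S$ containing no cycle of $y$. The $120$ conjugates of $y$ under $\mathrm{Sym}(S)$ are distinct, and the quotient of any two is an even permutation moving at most $10$ points. So each conjugate of $H$ contains at most one of them, and averaging gives the bound.

Let $K\le\mathrm{AGL}_4(2)$, so that $|H|\le645120$. If $y$ has odd order, it moves at least $12$ points and $|y^{S_n}|>10^8$. If $y$ is an involution, it moves at least $8$ points and $|y^{S_n}|\ge1351350$, while $H$ has at most $2\cdot16\cdot316$ involutions, because $\mathrm{GL}_4(2)\cong A_8$ has $315$. Both ratios are below $1/120$.
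\end{proof}

\begin{lem}\label{lem:alt}
We have $g(A_{n-2})\ge2$.
\end{lem}
\begin{proof}
Suppose not. A covering between curves of genus $1$ is Galois, so $g(A_{n-1})=0$, and hence $g(A_n)=0$. Replacing the base by $\tilde X/A_n$, assume $G=A_n$ and $g_1=0$. Riemann--Hurwitz for ordered pairs gives $\sum A(x_i)\le2n-2$, so $\sum m_2(x_i)\le4$ by \eqref{eq:E}. By Proposition \ref{prop:two} some branch cycle is $[2^t,1^*]$ with $t\in\{2,4\}$, and it has $A=t(n-2t)$. As $4(n-8)>2n-2$, we have $t=2$. The other branch cycles then have total $A$ at most $6$, so each has $D>1$ by \eqref{eq:A}. By Corollary \ref{cor:gcd} and \eqref{eq:E} there are two of them, each with two cycles, and one has $D\le n/4$. Then $A\ge n/2$ by \eqref{eq:A}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
By Proposition \ref{prop:three} and \eqref{eq:GS}, $O_2=O_3$ for $H$ and for every subgroup of $G$ containing it. Moreover $g_j\ge2$ for $3\le j\le n/2$, so $H$ preserves no set of such a size, and therefore has an orbit of size $N\ge n-2$.

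We claim that $H$ is $3$-homogeneous on this orbit. The equality $O_2(H)=O_3(H)$ implies this when $N<n$ by \cite[Proposition 3.1]{MN}, and when $H$ is primitive by \cite[p.~165]{CNS}. Otherwise $H\le W=G\cap(S_a\wr S_b)$ with $a,b\ge2$. If $a,b\ge3$, then $O_2(W)=2<O_3(W)$. If $a=2$ or $b=2$, then $O_j(W)\ge\lfloor j/2\rfloor+1$ for $j\le n/2$, with equality for $j<n/2$, so $g(W)\ge2$ by \eqref{eq:GS} and Lemma \ref{lem:bis}. Both are impossible, which proves the claim.

By Lemma \ref{lem:hom}, $H$ induces $A_N$ or $S_N$ on the orbit, so its commutator subgroup is $A_N$. With Lemma \ref{lem:alt} this gives (1)--(3). In case (3) we have $g_2\le1$, and Proposition \ref{prop:two} applies.
\end{proof}

\section{Hilbert irreducibility}\label{sec:hilbert}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
Let $\Omega$ be the splitting field of $f$, and $G$ its Galois group over $\overline k(t)$. This is a normal subgroup of the group over $k(t)$. If $G=1$, then $\Omega$ is a constant extension and (1) holds. Otherwise $G=A_n$ or $S_n$. As $H$ is a decomposition group over infinitely many $t_0$, the field $\Omega^H$ has infinitely many $k$-rational places. So it is regular over $k$, and $g(H\cap G)\le1$ by Faltings' theorem. Theorem \ref{thm:geom} applies to $H\cap G$. Since $H$ contains and normalizes $H\cap G$, it falls under the same case. The following example gives the optimality.
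\end{proof}

\begin{exam}
The groups $A_{15}$ and $A_{28}$ are Hurwitz groups \cite{Con}; we need generators with particular cycle types. Multiply from left to right. For $n=15$ take $y=(1,2,3)\cdots(13,14,15)$ and
\[
x=(1,2)(3,4)(5,15)(6,7)(9,10)(12,13).
\]
For $n=28$ take $y=(1,2,3)\cdots(25,26,27)$ and
\[
x=(1,13)(2,16)(3,19)(4,15)(5,12)(6,22)(7,18)(8,24)(9,25)(10,21)(11,27)(14,28).
\]
Then $xy$ has type $[7^2,1]$, respectively $[7^4]$, and $xyxy^{-1}$ has type $[7,5,3]$, respectively $[11,9,5,3]$. So $\langle x,y\rangle$ is transitive and perfect, and contains a $7$-cycle, respectively an $11$-cycle. It is therefore primitive, and equals $A_n$ by Jordan's theorem. The Galois coverings with branch cycles $x,y,(xy)^{-1}$ are defined, with their automorphisms, over number fields.

For $n=15$, the identities \eqref{eq:E} and \eqref{eq:g3}, which hold in this degree too, give $g_1=g_2=g_3=0$: here $\sum E=12+0+12$ and $\Sigma=60-20+0$. Over a large enough number field, infinitely many specializations thus have group contained in $S_{12}\times S_3$.

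For $n=28$ we get $g_1=0$ and $\sum E=36+18+0$, so $g_2=1$. This curve has infinitely many points over a large enough number field, and then case (3) occurs. But $[2^{12},1^4],[3^9,1],[7^4]$ is not in Table \ref{tab}.
\end{exam}

\appendix
\section{Proof of Lemma \ref{lem:gcd}}

Let $w,w'$ be the branch cycles with $D(w)=D$ and $D(w')=D'$, and let $c,c'$ be their numbers of cycles. Let $v$ range over the other branch cycles, and put $T=\sum E(v)$. By \eqref{eq:E},
\begin{equation}\label{eq:budget}
\sum I(v)=c+c'-2,\qquad T+E(w)+E(w')\le2n-2.
\end{equation}
By Corollary \ref{cor:gcd}, $n$ is not a prime power, $c,c'\ge2$, and $s_d(v)\ge s$ for all $d\ge2$, where $s=4$ if $D=2$ and $s=5$ otherwise. Suppose the lemma fails. Then either $n\ge30$, or $n\ge18$ and no branch cycle is an involution.

Let $u\in\{w,w'\}$. If $u$ is regular, then $E(u)$ is $-n/D(u)$ or $0$, according as $D(u)$ is even or odd. Otherwise \eqref{eq:A} gives $E(u)\ge0$, and, if $D(u)\ge3$, weighting its two bounds by $\frac13$ and $\frac23$ gives $E(u)\ge n/3-2$. In particular $E(w)+E(w')\ge-n/4$ unless $w=[2^*]$.

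\step{Step 1: $\sum I(v)\ge3$.}
Otherwise $c=c'=2$. As $D\le n/4$, \eqref{eq:A} gives $E(w)+E(w')\ge n/2-4$. Also $T\ge2n-10$, and $T=2n-6$ if there is no involution. This contradicts \eqref{eq:budget}.

\step{Step 2: if $n\ge30$ and $D=2$, then every $v$ has $s_2(v)\ge6$.}
Suppose $s_2(v_0)=4$. By \eqref{eq:budget}, the numbers $j$ of \eqref{eq:j} for $w$ and $v_0$, together with the indices of the remaining $v$, add up to $c'$. Each $v$ has at least $n-2I(v)$ fixed points, so $E(v)\ge I(v)(n+1-4I(v))$. Thus \eqref{eq:j} gives $T+E(w)\ge n-6+c'(n+1-4c')$. For $2\le c'\le n/5$ this exceeds $2n-2$, while $E(w')\ge0$.

\step{Step 3: if $r=3$, then $v$ is not an involution.}
Otherwise $n\ge30$, and $w\ne[2^*]$ since $G$ is not dihedral. By Steps 1 and 2, $v=[2^t,1^f]$ with $t\ge3$ and $f\ge5$, and $T=t(f-1)$. If $f\ge7$, then $T\ge3n-21>9n/4-2$, which is too large. If $f=6$, then $E(w)+E(w')\le13-n/2<0$. If $f=5$, then $n\ge33$ is odd and $E(w)+E(w')\le8$. In both cases $D\ge3$ and $w,w'$ are regular. Then $n/D+n/D'=t+2$, so $0<\frac12-\frac1D-\frac1{D'}\le\frac1n$. This forces $(D,D',n,f)=(3,7,42,6)$, where $E(w)+E(w')=0$, a contradiction.

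\step{Step 4: $T\ge T_s:=2n-6+(s-3)(n-s-2)/2$.}
Thus $T_4=5n/2-9$ and $T_5=3n-13$. Suppose first that every $v$ is an involution or a $3$-cycle. There are at least two of them, by Steps 1 and 3. A transposition has $E=n-3$, and each of the others has $E\ge T_s-(n-3)\ge n-3$. If all are transpositions, there are at least three. In each case $T\ge T_s$.

Otherwise some $v$ has $m=m_2(v)$ and $j$ as in \eqref{eq:j}, with $j\ge1$ and $(m,j)\ne(0,1)$. Write $s_2(v)=s+q$ and $\tau=\max(0,m+q-j)$. Then $s_d(v)\ge s+\tau$ for $d\ge3$, and $n=2m+2j+s+q$. Hence
\[
E(v)-T_s\ge mq+(s-3)(j-1-q/2)+2(j-1)\tau.
\]
This is nonnegative if $m\ge1$ or $q\le2j-2$. In the remaining case $j\ge2$, and the last term is at least $2(q-j)\ge q-2j+2$, which suffices.

\step{Step 5: conclusion.}
If $D\ge3$, then $T_5-n/4>2n-2$ contradicts \eqref{eq:budget}. So $D=2$. As $T_4>2n-2$, we have $w=[2^*]$, and hence $n\ge30$. Now
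\[
\sum I(v)=n/2+c'-2\ge n/2,\qquad T+E(w')\le5n/2-2.
\]
By Step 2, $T\ge4\sum I(v)$, and $T\ge5\sum I(v)$ unless $s_d(v)=4$ for some $v$ and some $d\ge3$. So such a $v$ exists. Then $I(v)\ge2m_d(v)$ gives $I(v)\ge2(n-4)/3$. If $w'$ is not regular, then $T+E(w')\ge3n-38/3$. If it is regular, then $n/D'=c'\ge n/6-2/3>n/7$, so $D'=5$ and $T\ge14n/5-8$. Both bounds exceed $5n/2-2$, a contradiction. \qed

\end{document}
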